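\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathcal F}
\newcommand{\core}{\operatorname{core}}

\title{Small Cuts in Hypergraphs, and the Exact Maximum Number of Minimum $k$-Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cong and Xu proved that an $n$-vertex weighted graph has $O(n^{\lceil\alpha k\rceil-1})$ cuts of cost below $\alpha\lambda_k$, where $\lambda_k$ is the minimum cost of a $k$-cut. This exponent is optimal. We strengthen their theorem in two ways. First, we prove the same bound for hypergraphs of any fixed rank, and in a Steiner form in which $n$ counts only the terminals. For minimum $k$-cuts in such hypergraphs, this improves $O(n^{2k-2})$ to $O(n^k)$. Second, for $k\ge3$ we find the sharp leading constant at the thresholds where the exponent jumps, and the exact maximum at $\alpha=1$: for large $n$ there are at most $\binom nk$ minimum $k$-cuts. We also determine all extremal examples. These sharp bounds are new even for graphs.
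\end{abstract}

\section{Introduction}

Let $H=(V,E)$ be a hypergraph with nonnegative edge costs $c$. Its \emph{rank} is the largest size of an edge, so graphs have rank two. A partition or coloring $P$ of $V$ \emph{cuts} an edge if the edge meets at least two classes. Write $\delta(P)$ for the set of edges cut by $P$ and $c(P)$ for their total cost. For $X\subseteq V$, write $\delta(X)$ and $d(X)$ for the corresponding notions for $\{X,V\setminus X\}$.

Given a set $T\subseteq V$ of at least $k$ \emph{terminals}, let $\lambda_k(H,T)$ be the minimum cost of a partition of $V$ in which at least $k$ parts meet $T$. For $T=V$ this is the usual minimum $k$-cut cost $\lambda_k$: the least cost of an edge set whose deletion leaves at least $k$ components.

\paragraph{Previous results.}
In this paragraph $n=|V|$ and $\lambda_k>0$. A graph has at most $\binom n2$ minimum $2$-cuts, by the theorem of Dinitz, Karzanov and Lomonosov \cite{DKL}. Karger \cite{Karger} showed that, for a fixed integer $q$, it has at most $(1+o(1))\binom nq$ bipartitions of cost at most $q\lambda_2/2$. For general $k$, Gupta, Harris, Lee and Li \cite{GHLL} bounded the number of $k$-cuts of cost at most $\alpha\lambda_k$ by $k^{O(\alpha k^2)}n^{\alpha k}$. Cong and Xu \cite{CX} recently proved that, for fixed $k$ and $\alpha\ge1$, a graph has $O(n^{\lceil\alpha k\rceil-1})$ distinct sets $\delta(P)$ of cost below $\alpha\lambda_k$. This settled a conjecture of Henzinger and Williamson \cite{HW}. For minimum $k$-cuts with $k\ge3$, these results leave a gap between the upper bound $k^{O(k^2)}n^k$ and the lower bound $\binom nk$ given by a cycle.

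For hypergraphs the exponent was not known. Kogan and Krauthgamer \cite{KK} proved the bound $O(n^{2\alpha})$ for $2$-cuts of cost at most $\alpha\lambda_2$ in fixed rank. As noted in \cite{CCZ}, random contraction was the only known proof. Bao, Wang and Zhao \cite{BWZ} extended this approach to approximate $k$-cuts, where the classical contraction analysis gives exponent $2\alpha(k-1)$. Chandrasekaran, Xu and Yu \cite{CXY} proved that a hypergraph of any rank has $O(n^{2k-2})$ minimum $k$-cuts, counted as edge sets; see also \cite{BCW}.

\paragraph{New results.}

\begin{theorem}\label{thm:main}
Fix integers $r,k\ge2$ and a real $\alpha>0$. Let $H$ have rank at most $r$ and nonnegative costs, and let $T$ be a set of $n\ge k$ terminals. The partitions of $V$ of cost below $\alpha\lambda_k(H,T)$ induce
\[
O\bigl(n^{\lceil\alpha k\rceil-1}\bigr)
\]
distinct partitions of $T$. If $\lambda_k(H,T)>0$, those of cost at most $\alpha\lambda_k(H,T)$ induce $O(n^{\lfloor\alpha k\rfloor})$. The constants depend only on $r,k,\alpha$.
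\end{theorem}

The case $r=2$, $T=V$, $\alpha\ge1$ gives the main theorem of \cite{CX}. The exponent is optimal whenever $q=\lceil\alpha k\rceil-1\ge2$, since a unit-cost cycle has $\lambda_k=k$ and has $\binom nq$ partitions into $q$ arcs. Some restriction on the rank is necessary: without one, even the number of edge sets $\delta(X)$ of cost at most $(1+\varepsilon)\lambda_2$ can be exponential \cite{BCW}.

\begin{theorem}\label{thm:exact}
Fix $r\ge2$ and $k\ge3$. Let $H$ have $n$ vertices, rank at most $r$, positive costs, and $\lambda_k>0$.
\begin{enumerate}
\item[(a)] For every fixed integer $q\ge2$, there are at most $(1+o(1))\binom nq$ distinct sets $\delta(P)$ of cost at most $q\lambda_k/k$. The unit-cost cycle has at least $\binom nq$.
\item[(b)] If $n\ge n_0(r,k)$, at most $\binom nk$ partitions into $k$ parts have cost $\lambda_k$. Equality holds if and only if, after deleting one-vertex edges and merging parallel edges, $H$ is a connected graph with exactly one cycle, at most $k-2$ bridges, and all costs equal.
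\end{enumerate}
\end{theorem}

Part (b) extends the Dinitz--Karzanov--Lomonosov bound to every $k$. It needs $n$ to be large in terms of $k$: for $k<n<2k-1$, the complete graph has $\binom n{k-1}>\binom nk$ minimum $k$-cuts. We do not optimize $n_0$ or the constants in Theorem~\ref{thm:main}. Whether the bound $O(n^k)$ holds for minimum $k$-cut edge sets in unbounded rank is not settled here.

\paragraph{Method and credits.}
Section~\ref{sec:count} proves a counting theorem for colorings of an ordered set in terms of two configurations, grids and sunflowers. It adapts the block recursion of Marcus and Tardos \cite{MT} and Klazar and Marcus \cite{KM}. Its base case is the usual Ramsey argument for unavoidable traces (cf.\ \cite{BB}). Section~\ref{sec:cuts} shows that cheap partitions satisfy its hypotheses. Sections~\ref{sec:rings} and~\ref{sec:exact} analyze the case of equality, using circular partitions as in the theory of minimum cuts \cite{DKL}.

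We follow \cite{CX} in normalizing $\lambda_k=k$ and counting colorings, but use none of its results. Sunflowers were applied to $k$-cuts in \cite{GHLL}. Lemma~\ref{lem:order} combines low-crossing orders \cite{CW} with the standard moat argument for Steiner trees \cite{GW}.

\section{A counting theorem for colorings}\label{sec:count}

Fix $K\ge2$. Let $\F$ be a family of colorings $W\to[K]$ of a finite set $W$. For $U\subseteq W$, let $\F|_U$ be the set of restrictions of its members to $U$. Let $L\ge2$ and $\Delta\ge3$ be integers.

An \emph{$(s,L)$-grid} in $\F$ consists of points $w_{i,j}\in W$ for $i\in[s]$ and $j\in[L-1]$, colors $A_i\ne B_i$ for $i\in[s]$, and members $\chi_z\in\F$ for $z\in[L]^s$, such that
\[
\chi_z(w_{i,j})=\begin{cases}A_i&\text{if }j<z_i,\\ B_i&\text{if }j\ge z_i.\end{cases}
\]
The points $w_{i,1},\dots,w_{i,L-1}$ form \emph{row} $i$. The indexed points and the colors together form the \emph{frame}. Keeping any $L'-1$ points of each row gives an $(s,L')$-grid. A $(0,L)$-grid is just a member of $\F$.

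Members $\chi_1,\dots,\chi_\Delta$ form a \emph{$\Delta$-sunflower} with \emph{core} $\chi:W\to[K]$ if the \emph{petals} $\{w:\chi_\ell(w)\ne\chi(w)\}$ are nonempty and pairwise disjoint. The core need not belong to $\F$. Let $\core(\F)$ be the set of all cores of $\Delta$-sunflowers in $\F$.

We define \emph{$s$-free} families, with parameters $(L,\Delta)$, recursively. Only the empty family is $0$-free. For $s\ge1$, the family $\F$ is $s$-free if
\begin{itemize}
\item $\F$ has no $(s,L)$-grid, and
\item $\core(\F|_U)$ is $(s-1)$-free for every $U\subseteq W$.
\end{itemize}
By induction on $s$, the empty family is always $s$-free, and $s$-freeness is preserved by taking subfamilies, taking restrictions, and increasing $L$ or $\Delta$.

If $W$ is linearly ordered, a \emph{change} of a coloring is a pair of consecutive points with different colors. A \emph{run} is a maximal monochromatic interval.

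\begin{theorem}\label{thm:count}
Fix $K,L,\Delta$, $s\ge1$ and $t\ge0$. An $s$-free family of colorings of an ordered set of $n\ge1$ points, each with at most $t$ changes, has $O(n^{s-1})$ members.
\end{theorem}

\begin{proof}
We induct on $s$, for all values of the other parameters.

\medskip\noindent\emph{The case $s=1$.}
Here $\F$ has no $(1,L)$-grid, and no restriction of $\F$ has a $\Delta$-sunflower. Suppose $|\F|\ge K^h$, and repeat the following for $i=1,\dots,h$. Choose a point $w_i$ at which the current colorings do not all agree, a most frequent color $b_i$ there, and a current coloring $\chi_i$ with $\chi_i(w_i)\ne b_i$. Then keep only the colorings that give $w_i$ color $b_i$. The points $w_i$ are distinct, and $\chi_j(w_i)=b_i$ for $j>i$.

If $h$ is large enough, the pigeonhole principle and Ramsey's theorem give a subsequence of length $\max(\Delta,2L)$ and colors $a,b$ such that, after renumbering, $b_i=b$ for all $i$ and $\chi_j(w_i)=a$ for all $j<i$. If $a=b$, the restrictions to the points $w_i$ contain a $\Delta$-sunflower with constant core $b$. If $a\ne b$, the points $w_{2j}$ and colorings $\chi_{2z-1}$ give a $(1,L)$-grid. Both are excluded, so $|\F|=O(1)$.

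\medskip\noindent\emph{The case $s\ge2$.}
We use a second induction, on $t$. For $t=0$ there are at most $K$ colorings, so let $t\ge1$. Let $f(m)$ be the largest size of a family as in the theorem on at most $m+1$ points. We show that for all integers $m\ge1$ and $M\ge2$,
\begin{equation}\label{eq:rec}
f(Mm)\le C_1M^{s-2}f(m)+C_2m^{s-1},
\end{equation}
where $C_2$ may depend on $M$ but $C_1$ does not. This suffices. Indeed, fix $M\ge 2C_1$. Then $g_j=f(M^j)/M^{j(s-1)}$ satisfies $g_{j+1}\le g_j/2+C_2$ and so is bounded, and $f$ is monotone.

Let $W=\{0,\dots,N\}$ with $N\le Mm$. Let $W'$ consist of $N$ and the multiples of $M$ in $W$, so $|W'|\le m+1$. A \emph{block} is a closed interval between consecutive points of $W'$. In the rest of this proof, constants in $O(\cdot)$ may depend on $M$.

\medskip\noindent\emph{Step 1: colorings with two changes in one block.}
For each such $\chi$, fix a run $J$, other than the first run, with $|J|<M$. Call $\chi$ \emph{good} for $U\subseteq W$ if $U$ misses $J$ and contains the first point of every other run. For uniformly random $U$ this has probability at least $2^{-M-t}$. It therefore suffices to count the good colorings for a fixed $U$.

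For good $\chi$, let $\bar\chi$ be obtained by giving $J$ the color of the preceding run. Then $\bar\chi(w)=\chi(u)$, where $u$ is the last point of $U$ with $u\le w$. Thus $\bar\chi$ is determined by $\chi|_U$, which has at most $t-1$ changes. By induction on $t$, there are $O(m^{s-1})$ distinct colorings $\bar\chi$.

Given $\bar\chi$, the coloring $\chi$ is determined by $J$ and its color, so there are $O(m)$ possibilities. An interval of fewer than $M$ points meets at most $2M^2$ such intervals. Hence, if more than $2KM^2\Delta$ good colorings share $\bar\chi$, then $\Delta$ of them have disjoint intervals $J$, and $\bar\chi\in\core(\F)$. Since $\core(\F)$ is $(s-1)$-free and $\bar\chi$ has at most $t$ changes, only $O(m^{s-2})$ colorings $\bar\chi$ are of this kind. The total for this step is $O(m^{s-1})\cdot O(1)+O(m^{s-2})\cdot O(m)=O(m^{s-1})$.

\medskip
The remaining members of $\F$ have at most one change in each block. Group them into classes $\F_\psi$ according to their restriction $\psi$ to $W'$. There are at most $f(m)$ classes. A member of $\F_\psi$ has a change in exactly those blocks whose ends have different colors under $\psi$. There are at most $t$ such blocks, so $|\F_\psi|\le M^t$. Let $\mathcal G_\psi$ be the restriction of $\F_\psi$ to the at most $tM$ interior points of these blocks. Then $|\mathcal G_\psi|=|\F_\psi|$.

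\medskip\noindent\emph{Step 2: classes for which $\mathcal G_\psi$ has no $(s-1,tL)$-grid.}
No restriction of $\mathcal G_\psi$ has a $(2t+1)$-sunflower. Otherwise some block meets three petals, and we choose one point of each petal in that block. On these three points, the three colorings have pairwise Hamming distance two. But all three have the form $A\cdots AB\cdots B$ with the same $A,B$, so their distances are the differences between their numbers of $A$'s. Three integers cannot have all pairwise differences equal to two.

Thus $\mathcal G_\psi$ is $(s-1)$-free with parameters $(tL,2t+1)$. By induction on $s$, we have $|\F_\psi|\le C_1M^{s-2}$ with $C_1$ independent of $M$. These classes give the first term of \eqref{eq:rec}.

\medskip\noindent\emph{Step 3: the other classes.}
By the pigeonhole principle, each of these classes has an $(s-1,L)$-grid in which every row lies in the interior of a single block. There are $O(m^{s-1})$ possible frames of this kind. Fix one, with point set $Z$, and let $\Psi$ be the set of all $\psi$ such that $\F_\psi$ has a grid with this frame. We claim that $\Psi$ is $1$-free.

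A $(1,L)$-grid in $\Psi$ would add a row to the frame and give an $(s,L)$-grid in $\F$. Next suppose that $\psi_1,\dots,\psi_\Delta\in\Psi$ form a sunflower when restricted to some $U\subseteq W'$. For each $z\in[L]^{s-1}$, take the member indexed by $z$ from the grid in each $\F_{\psi_\ell}$. These $\Delta$ colorings agree on $Z$. On $U\cup Z$ they therefore form a sunflower whose core agrees with them on $Z$. As $z$ varies, the cores form an $(s-1,L)$-grid in $\core(\F|_{U\cup Z})$, which is impossible. This proves the claim.

By the case $s=1$, we have $|\Psi|=O(1)$. So there are $O(m^{s-1})$ classes in this step, each of size at most $M^t$. This proves \eqref{eq:rec}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:cuts}

There is nothing to prove if $\lambda_k(H,T)=0$. From now on, scale the costs so that $\lambda_k(H,T)=k$.

Suppose that $u\ge k$ and that each of $X_1,\dots,X_u\subseteq V$ contains a terminal lying in none of the others. Any $k-1$ of these sets generate a partition with at least $k$ parts meeting $T$. Its cost is at most the sum of their boundary costs. Averaging gives
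\begin{equation}\label{eq:iso}
\frac1u\sum_{i=1}^u d(X_i)\ge\frac{k}{k-1}.
\end{equation}

Fix an integer $s\ge1$ and put $K=k+rs$. By \eqref{eq:iso}, a partition of cost at most $s$ has at most $K$ parts meeting $T$. Merging the other parts into one of these does not increase the cost. It therefore suffices to consider colorings with palette $[K]$.

\subsection{An order with few changes}

\begin{lemma}\label{lem:order}
Let $\F$ be a family of colorings of $T$, each extending to a coloring of $V$ of cost at most $s$. In some linear order of $T$, at least half of the members of $\F$ have at most $4(k+2rs)$ changes.
\end{lemma}

\begin{proof}
Fix one extension of each member, and let $P$ be a uniformly random one of these. Put $\rho(u,v)=\Pr[P(u)\ne P(v)]$ and $p_e=\Pr[e\in\delta(P)]$. Then $\rho$ is a pseudometric, each edge $e$ has diameter at most $p_e$, and $\sum_e c(e)p_e\le s$.

For $0<x<1$, join two terminals if their distance is at most $x$, and let $\nu(x)$ be the number of components of the resulting graph. For each component $C$, put $X_C=\{v\in V:\rho(v,C)\le x/2\}$. These sets are disjoint, so \eqref{eq:iso} gives $\nu(x)\le k+\sum_Cd(X_C)$.

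Let $h_e=\min_{v\in e}\rho(v,T)$. If $x/2<h_e$, then $e$ meets no $X_C$. If $x/2\ge h_e+p_e$, then $e$ lies inside one $X_C$. For the other values of $x$, it belongs to at most $r$ of the sets $\delta(X_C)$. By Kruskal's algorithm, a minimum spanning tree of $(T,\rho)$ has length
\[
\int_0^1(\nu(x)-1)\,dx\le k+2r\sum_ec(e)p_e\le k+2rs.
\]
Doubling and shortcutting this tree gives a path through $T$ of at most twice this length. The length of the path is the expected number of changes of $P$ along it. Markov's inequality finishes the proof.
\end{proof}

\subsection{Cores are cheaper by more than one}

\begin{lemma}\label{lem:core}
The following holds for all sufficiently large $\Delta$, depending on $r,k,s$. If colorings $P_1,\dots,P_\Delta$ of $V$ have cost at most $s$, and their restrictions to $W\subseteq T$ form a sunflower with core $\chi$, then $\chi$ extends to a coloring of $V$ of cost below $s-1$.
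\end{lemma}

\begin{proof}
Assume $\Delta\ge\max(k,16)$. For $v\in V$, let $b(v)$ be a most frequent color among the $P_\ell(v)$, and let $\mu(v)$ be the fraction of indices $\ell$ with $P_\ell(v)\ne b(v)$. Let $p_e$ be the fraction of the $P_\ell$ that cut $e$. For $u,v\in e$, the frequencies of any one color at $u$ and $v$ differ by at most $p_e$, so $|\mu(u)-\mu(v)|\le p_e$. For $w\in W$, we have $b(w)=\chi(w)$ and $\mu(w)\le1/\Delta$.

Choose $\ell\in[\Delta]$ uniformly. Independently, choose $\theta\in[\Delta^{-1},\Delta^{-1/2}]$ with density $2/(\theta\ln\Delta)$. Put
\[
S=\{v:\mu(v)\le\theta\},\qquad Z=\{v\in S:P_\ell(v)\ne b(v)\}.
\]
Let $P'$ equal $b$ on $S$ and $P_\ell$ elsewhere. Then $P'$ extends $\chi$, and $Z\cap W$ is the $\ell$th petal. Applying \eqref{eq:iso} for each fixed $\theta$ gives $\mathbb E\,d(Z)\ge k/(k-1)$.

Call an edge $e$ \emph{bad} if it meets $Z$ and either $e\not\subseteq S$ or $b$ is not constant on $e$. Every other edge satisfies
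\[
\mathbf 1[e\in\delta(P')]+\mathbf 1[e\in\delta(Z)]\le\mathbf 1[e\in\delta(P_\ell)].
\]
Indeed, if $e$ misses $Z$, then $P'=P_\ell$ on $e$. Otherwise $P'$ is constant on $e$ and $P_\ell$ differs from it exactly on $e\cap Z$, so $e\in\delta(Z)$ implies $e\in\delta(P_\ell)$.

Given $\theta$, the edge $e$ meets $Z$ with probability at most $r\theta$. If it meets $Z$ and $e\not\subseteq S$, then $\theta$ lies between the minimum and the maximum of $\mu$ on $e$, an interval of length at most $p_e$. This case has probability at most $2rp_e/\ln\Delta$. If $e\subseteq S$ and $b$ is not constant on $e$, then $p_e\ge1-2\theta\ge1/2$. This case contributes at most $2rp_e/\sqrt\Delta$. Hence $e$ is bad with probability at most $\eta p_e$, where $\eta=2r/\ln\Delta+2r/\sqrt\Delta$. Summing over the edges,
\[
\mathbb E\,c(P')\le(1+2\eta)s-\frac{k}{k-1}.
\]
This is below $s-1$ once $2\eta s<1/(k-1)$.
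\end{proof}

\subsection{A grid with $s$ rows costs at least $s$}

Fix a multiple $D$ of $k$ with $D\ge r+2$, and put $o_i=2Di$ for $i\in[s]$. Let $L\ge2D(s+1)$ be a multiple of $k$, and let $A_i<B_i$ be colors. For $i\in[s]$ and $j\in[L-1]$, let $\gamma_{i,j}\in[K]^L$ be the word with $B_i$ in positions $o_i+1,\dots,o_i+j$, taken modulo $L$, and $A_i$ elsewhere. We say that $\gamma_{i,j}$ belongs to row $i$.

Read cyclically, $\gamma_{i,j}$ has exactly one ascent, from position $o_i$ to $o_i+1$. So these words are distinct. They also have the following separation property.

\begin{itemize}
\item[(S)] Suppose a word reads $A_i^DB_i^D$ in positions $o_i-D+1,\dots,o_i+D$. Then it differs from every $\gamma_{i',j'}$ with $i'\ne i$ in at least $D$ of these positions.
\end{itemize}
Indeed, $\gamma_{i',j'}$ is nonincreasing on these positions. It therefore cannot have both an $A_i$ in the left half and a $B_i$ in the right half.

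Given colorings $P_1,\dots,P_L$ of $V$, the \emph{word} of a vertex $v$ is $(P_1(v),\dots,P_L(v))$. Call the sequence a \emph{pattern} if every $\gamma_{i,j}$ is the word of a terminal.

Every $(s,L)$-grid of colorings of $V$ whose points are terminals contains a pattern. To see this, reverse rows if necessary so that $A_i<B_i$. Let $P_\ell$ be the member indexed by the vector $z$ with $z_i\equiv\ell-o_i\pmod L$ for all $i$. Then $w_{i,j}$ has word $\gamma_{i,j}$.

A \emph{window} is a set of $k-1$ words $\{\gamma_{i,j}:ak<j<(a+1)k\}$, where $i\in[s]$ and $0\le a<L/k$ are integers. There are $sL/k$ windows, and they are disjoint. In a pattern, each window defines a partition of $V$ into $k$ parts: one part for the vertices having each of its words, and one part for all other vertices. Each part contains a terminal, so this partition costs at least $k$.

For an edge $e$, let $\omega(e)$ be the number of windows whose partition cuts $e$, and put $C(e)=\{\ell:e\in\delta(P_\ell)\}$. A window that cuts $e$ contains the word of a vertex of $e$. In particular, $\omega(e)\le r$.

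\begin{lemma}\label{lem:grid}
In a pattern, every edge satisfies $|C(e)|\ge\omega(e)$. Consequently,
\begin{equation}\label{eq:grid}
\sum_{\ell=1}^Lc(P_\ell)=\sum_ec(e)|C(e)|\ge\sum_ec(e)\omega(e)\ge sL.
\end{equation}
\end{lemma}

\begin{proof}
Write $\omega=\omega(e)$. If $\omega\ge1$, then $e$ has two vertices with different words, so $|C(e)|\ge1$. Assume $\omega\ge2$. From each window cutting $e$, choose one word that occurs in $e$. Every position at which the chosen words do not all agree belongs to $C(e)$.

If all chosen words belong to one row, their indices $j$ differ pairwise by at least two. The two extreme words then differ in at least $2(\omega-1)\ge\omega$ positions.

Now suppose at least two rows occur. If some chosen $\gamma_{i,j}$ has $D\le j\le L-D$, then (S) gives $|C(e)|\ge D\ge\omega$. Otherwise each chosen word has a \emph{main color}, from which it differs exactly on a nonempty interval of fewer than $D$ positions. For a word of row $i$, this interval starts at $o_i+1$ or ends at $o_i$. If two main colors differ, then $|C(e)|\ge L-2D\ge\omega$.

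It remains to consider the case in which all main colors agree. Intervals from different rows are disjoint. Each interval therefore lies in $C(e)$, because a chosen word from another row has the main color there. The $\omega$ intervals are distinct and nonempty. They form nested chains, one for each side of each $o_i$, and different chains are disjoint. Their union thus has at least $\omega$ positions.
\end{proof}

\subsection{Completing the proof}

The following statement allows cost exactly $s$. We will need this for Theorem~\ref{thm:exact}.

\begin{proposition}\label{prop:nogrid}
Fix $r,k,s,L$. Let $\F$ be a family of colorings of $T$, each extending to a coloring of $V$ of cost at most $s$. If $\F$ has no $(s,L)$-grid, then $|\F|=O(n^{s-1})$.
\end{proposition}

\begin{proof}
By increasing $L$, assume that it is a multiple of $k$ and at least $2D(s+1)$. Choose $\Delta$ so that Lemma~\ref{lem:core} holds for each of the thresholds $1,\dots,s$. For $0\le j\le s$ and $W\subseteq T$, let $\F_j(W)$ consist of the restrictions to $W$ of the $[K]$-colorings of cost strictly below $j$.

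We claim that $\F_j(W)$ is $j$-free. For $j=0$ it is empty. For $j\ge1$ it has no $(j,L)$-grid, by Lemma~\ref{lem:grid}. Moreover, Lemma~\ref{lem:core} gives $\core(\F_j(W)|_U)\subseteq\F_{j-1}(U)$ for all $U\subseteq W$. The claim follows by induction.

Lemma~\ref{lem:core} also gives $\core(\F|_U)\subseteq\F_{s-1}(U)$ for all $U\subseteq T$. Hence $\F$ is $s$-free. Apply Theorem~\ref{thm:count} to the half of $\F$ supplied by Lemma~\ref{lem:order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:grid}, the restrictions to $T$ of the colorings of cost below $s$ contain no $(s,2D(s+1))$-grid. By Proposition~\ref{prop:nogrid}, there are $O(n^{s-1})$ of them. Take $s=\lceil\alpha k\rceil$ for the first assertion and $s=\lfloor\alpha k\rfloor+1$ for the second.
\end{proof}

\section{Rings and the case of equality}\label{sec:rings}

For the rest of the paper, $T=V$, $k\ge3$, all costs are positive, and $\lambda_k=k$. We delete one-vertex edges and merge parallel edges, adding their costs. This changes none of the counts. We repeatedly use the following fact.
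\begin{equation}\label{eq:star}
\text{An edge set whose deletion leaves at least $k$ components costs at least $k$.}
\end{equation}

A \emph{ring} is a partition of $V$ into at least $k$ parts, called \emph{beads}, that can be ordered cyclically so that
\begin{itemize}
\item every cut edge lies in the union of two consecutive beads, and
\item the edges between any two consecutive beads have total cost exactly one.
\end{itemize}
The edges between two consecutive beads form a \emph{bundle}. An \emph{arc} is a nonempty union of consecutive beads, other than $V$. A union of beads has boundary cost two if and only if it is an arc. Hence, if one ring refines another, the beads of the coarser ring are arcs of the finer ring, and its bundles are bundles of the finer ring.

A ring is \emph{maximal} if no other ring refines it. Write $m_R$ for the number of beads of a ring $R$. A set $Y$ \emph{splits} a set $A$ if both $A\cap Y$ and $A\setminus Y$ are nonempty.

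\begin{lemma}\label{lem:ring}
\begin{enumerate}
\item[(a)] If $Y$ splits an arc $A$ of a ring, then the edges of $\delta(Y)$ contained in $A$ cost at least one. In particular, $H$ with any one bundle deleted is connected.
\item[(b)] The sum of $m_R-2$ over all maximal rings $R$ is at most $n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $Y$ splits no bead of $A$, it cuts a whole bundle inside $A$. Suppose it splits a bead $X\subseteq A$. Delete the edges of $\delta(Y)$ inside $X$, together with $k-1\ge2$ bundles that include both bundles at $X$. At least $k$ components remain, so \eqref{eq:star} gives the bound. Thus every arc induces a connected hypergraph. For any bundle, $V$ is the union of two overlapping arcs containing none of its edges. This proves the last assertion.

(b) Say that $X$ and $Y$ \emph{cross} if $Y$ splits both $X$ and $V\setminus X$. This relation is symmetric. We first show that a bead $X$ of a maximal ring $R$ crosses no arc $Y$ of any ring.

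Suppose it does. Since $d(Y)=2$, part (a) shows that $\delta(Y)$ consists of edges of total cost one inside $X$ and edges of total cost one inside $V\setminus X$. Likewise, $\delta(X)$ has cost one inside $Y$, cost one inside $V\setminus Y$, and no other edges. By (a), $Y$ splits at most one bead of $R$ besides $X$. So some neighbor $X^-$ of $X$ is not split. Replacing $Y$ by its complement if necessary, assume $X^-\subseteq Y$.

The bundle between $X^-$ and $X$ is disjoint from $\delta(Y)$, so it lies inside $Y$. The other bundle at $X$ must then lie inside $V\setminus Y$. Replacing $X$ by $X\cap Y$ and $X\setminus Y$ gives a finer ring, a contradiction.

Now fix a vertex $v_0$. For every bead of every maximal ring, put either the bead or its complement, whichever avoids $v_0$, into a family $\mathcal L$. No two members cross, so $\mathcal L$ is laminar. For a maximal ring $R$, let $U_R\in\mathcal L$ be the complement of the bead containing $v_0$.

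Suppose that some $Y\in\mathcal L$ with $Y\subsetneq U_R$ lies in no bead of $R$. By laminarity it is a union of beads, and since $d(Y)=2$ it is an arc. Both $Y$ and its complement contain at least two beads. So $Y$ crosses the arc formed by the two beads on either side of one of its ends. This is impossible, because $Y$ or its complement is a bead of a maximal ring.

Thus the children of $U_R$ in the inclusion forest of $\mathcal L$ are exactly the $m_R-1$ beads that it contains. In particular, $U_R$ determines $R$. The forest has at most $n-1$ leaves. Hence the sum over its internal nodes of the number of children minus one is at most $n-2$.
\end{proof}

Next we show that equality in \eqref{eq:grid} produces rings.

\begin{lemma}\label{lem:equality}
For all $q\ge1$ and $m_0\ge k$, there is $L=L(r,k,q,m_0)$ with the following property. Every $(q,L)$-grid of colorings of cost at most $q$ has a member $P$ such that $\delta(P)$ is a disjoint union of $q$ bundles, each from a ring with at least $m_0$ beads. Moreover, every edge of the $i$th bundle receives exactly the two colors $A_i,B_i$ under $P$.
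\end{lemma}

\begin{proof}
Let $L$ be a large multiple of $k$, and take a pattern $P_1,\dots,P_L$ in the grid, with $s=q$. We will shift the windows by deleting a few colorings.

Put $\beta=2D(q+1)$, $U^-=\{\beta+1,\dots,\beta+k\}$ and $U^+=\{L-k+1,\dots,L\}$. For $0\le a<k$, delete $a$ positions of $U^-$ and $k-a$ positions of $U^+$. The remaining colorings form a pattern of length $L-k$ with the same $o_i$; call it pattern $a$. Write $C_a(e)$ and $\omega_a(e)$ for its versions of $C(e)$ and $\omega(e)$. Every coloring costs at most $q$, so equality holds throughout \eqref{eq:grid} for pattern $a$. Since costs are positive,
\begin{equation}\label{eq:tight}
|C_a(e)|=\omega_a(e)\le r\qquad\text{for all $e$ and $a$.}
\end{equation}

Let $I=[L]\setminus(U^-\cup U^+)$. The \emph{short word} of a vertex is the restriction of its word to $I$. For $\beta+k<g<L-k$, let $\sigma_{i,g}$ be the short word with $B_i$ on $I\cap(o_i,g]$ and $A_i$ elsewhere. Let $X_{i,g}$ be the set of vertices with this short word; it is nonempty. Call $g$ \emph{deep} if $\beta+k+D<g<L-k-D$.

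\medskip\noindent\emph{Claim.}
Suppose that the vertices of an edge $e$ do not all have the same short word, and that one of their short words is within Hamming distance one of $\sigma_{i,g}$ for a deep $g$. Then $C(e)\cap I=\{\ell\}$ for some $\ell$, and $e$ meets both $X_{i,\ell-1}$ and $X_{i,\ell}$.

\medskip
To prove the claim, put $C=C(e)\cap I$. By \eqref{eq:tight}, $1\le|C|\le\omega_a(e)\le r$ for all $a$. So every short word in $e$ is within distance $r+1<D$ of $\sigma_{i,g}$.

Consider any vertex of $e$ whose word in pattern $a$ belongs to a window. There is at least one, since $\omega_a(e)\ge1$. By (S), its word belongs to row $i$. The vertex therefore lies in some $X_{i,g'}$ with $|g'-g|\le r+1$, and its word in pattern $a$ is $\gamma_{i,j}$ with $j=g'-a-o_i$.

Let $g_1$ and $g_1+h$ be the least and greatest $g'$ for which $e$ meets $X_{i,g'}$. Then $h\le|C|$. Choose $a\equiv g_1\pmod k$, so that $j_1=g_1-a-o_i$ is a multiple of $k$. All the indices $j$ above then lie in $(j_1,j_1+h]$, and this range meets at most $\lceil h/k\rceil$ windows. Therefore
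\[
\max(1,h)\le|C|\le\omega_a(e)\le\lceil h/k\rceil.
\]
This forces $h=|C|=1$ and proves the claim, with $\ell=g_1+1$.

\medskip
For $\beta+k+1<\ell<L-k$, let $Y_{i,\ell}$ be the set of vertices whose short word agrees with $\sigma_{i,\ell}$ outside position $\ell$ and has neither $A_i$ nor $B_i$ there. Let $E_{i,\ell}$ consist of the edges that lie in $X_{i,\ell-1}\cup Y_{i,\ell}\cup X_{i,\ell}$ and meet both $X_{i,\ell-1}$ and $X_{i,\ell}$. Each such edge has $C(e)\cap I=\{\ell\}$. Together with (S), this shows that the sets $E_{i,\ell}$ are pairwise disjoint. For deep $\ell$, the claim gives
\[
\delta(X_{i,\ell})\subseteq E_{i,\ell}\cup E_{i,\ell+1},
\qquad
\delta(Y_{i,\ell})\subseteq E_{i,\ell}.
\]
Hence, for deep $\ell<\ell'$, the \emph{segment}
\[
\bigcup_{\ell\le g<\ell'}X_{i,g}\ \cup\bigcup_{\ell<g<\ell'}Y_{i,g}
\]
has boundary exactly $E_{i,\ell}\cup E_{i,\ell'}$.

For fixed $i$, deleting $k$ of the sets $E_{i,\ell}$ with deep $\ell$ separates $k-1$ segments from one another and from the nonempty remainder of $V$. By \eqref{eq:star}, at most $k-1$ deep indices have $c(E_{i,\ell})<1$. Call a deep $\ell$ \emph{good} if $c(E_{i,\ell})\ge1$ for every $i$. All but at most $q(k-1)$ deep indices are good, so for large $L$ there are at least $m_0$ good indices.

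Let $\ell$ be good. Since $c(P_\ell)\le q$, each $E_{i,\ell}$ costs exactly one, and $\delta(P_\ell)=\bigcup_iE_{i,\ell}$. Also $Y_{i,\ell}$ is empty. Otherwise, delete $E_{i,\ell}$ and the sets $E_{i,\ell'}$ for $k-2$ other good indices $\ell'$. This separates $k-2$ segments, the set $Y_{i,\ell}$, and the remainder of $V$, at cost $k-1$, contradicting \eqref{eq:star}.

For each $i$, the segments between consecutive good indices, together with the remainder of $V$, therefore form a ring. Its bundles are the sets $E_{i,\ell}$ with $\ell$ good. Finally, $P_\ell$ colors $X_{i,\ell-1}$ with $A_i$ and $X_{i,\ell}$ with $B_i$. So $P=P_\ell$ works for any good $\ell$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

\begin{proof}[Proof of part (a)]
Fix $m_0\ge k$. Consider the sets $\delta(P)$ of cost at most $q$ that are not unions of $q$ distinct bundles from rings with at least $m_0$ beads. Choose one coloring for each of them. By Lemma~\ref{lem:equality} and Proposition~\ref{prop:nogrid}, there are $O(n^{q-1})$ such sets, with a constant depending on $m_0$.

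Every bundle of a ring with at least $m_0$ beads is a bundle of a maximal ring with at least $m_0$ beads. By Lemma~\ref{lem:ring}(b), there are at most $nm_0/(m_0-2)$ such bundles. The total number of sets is therefore at most
\[
\Bigl(\frac{m_0}{m_0-2}\Bigr)^q\frac{n^q}{q!}+O(n^{q-1}).
\]
Since $m_0$ can be arbitrarily large, this proves the bound. In a cycle, any $q\ge2$ edges form a set $\delta(P)$.
\end{proof}

\begin{proof}[Proof of part (b)]
Call a partition into $k$ parts \emph{optimal} if it costs $k$. Let $N$ be the number of optimal partitions. Suppose that $n$ is large and $N\ge\binom nk$. We show that $H$ is one of the stated graphs, and that each of those graphs has $N=\binom nk$.

\medskip\noindent\emph{Step 1: all but $O(n^{k-1})$ optimal partitions are rings.}
Represent each optimal partition by one coloring. By Proposition~\ref{prop:nogrid}, it suffices to show that an optimal partition $P$ satisfying the conclusion of Lemma~\ref{lem:equality}, with $q=m_0=k$, is a ring. Form a multigraph on the $k$ parts of $P$, with one edge $A_iB_i$ for each of the $k$ bundles. By Lemma~\ref{lem:ring}(a), it stays connected after the deletion of any one edge. It has $k$ vertices and $k$ edges, so it is a cycle. Hence $P$ is a ring.

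\medskip\noindent\emph{Step 2: some ring has $n-O(1)$ beads.}
Let $m$ be the largest number of beads in a ring. Every ring with $k$ beads is obtained by choosing $k$ bundles of a maximal ring. Since $k\ge3$, we have $\binom{m_R}k\le(m_R-2)m^{k-1}/k!$. Step 1 and Lemma~\ref{lem:ring}(b) give
\[
\binom nk\le N\le\frac{n\,m^{k-1}}{k!}+O(n^{k-1}).
\]
Thus $m^{k-1}\ge n^{k-1}-O(n^{k-2})$, and $m=n-O(1)$.

Fix such a ring. A bundle between two one-vertex beads is a single two-vertex edge of cost one; call such an edge \emph{plain}. There are $n-O(1)$ plain edges. All other edges lie within a set of $O(1)$ vertices, so there are only $O(1)$ of them.

\medskip\noindent\emph{Step 3: cuts of cost one.}
Fix a plain edge $e_0$ and put $H'=H-e_0$. Then $H'$ is connected, and every other plain edge is a bridge of $H'$. Let $F_1,\dots,F_u$ be the edge sets cut in $H'$ by the unordered bipartitions of cost one in $H'$, listed once for each bipartition.

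These sets are pairwise disjoint. Otherwise, deleting two overlapping ones from $H'$ would leave at least three components at cost below two. Deleting $k-3$ further plain edges, and counting $e_0$, would leave at least $k$ components of $H$ at cost below $k$.

Delete $F_1,\dots,F_u$ from $H'$ one at a time, in any order. Each deletion increases the number of components, so $u\le n-1$. Suppose $u=n-1$. Then each deletion adds exactly one component, and no edges remain at the end. Just before the last deletion there are $n-1$ components, so the last set is a single two-vertex edge. Any of the sets can be deleted last. Hence $u=n-1$ implies that $H'$ is a tree with unit costs.

\medskip\noindent\emph{Step 4: $u=n-1$.}
Since $H$ is connected and has bounded rank, deleting $O(1)$ edges leaves $O(1)$ components. So only $O(n^{k-2})$ optimal partitions cut at most $k-2$ plain edges.

Let $P$ be an optimal partition that cuts at least $k-1$ plain edges. Then $H-\delta(P)$ has exactly $k$ components, since otherwise restoring one plain edge would contradict \eqref{eq:star}. Thus $\delta(P)$ determines $P$. Choose $k-1$ plain edges in $\delta(P)$, and let $F$ be the rest of $\delta(P)$, so that $c(F)=1$.

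The chosen edges divide the ring into $k-1$ arcs, and some part $Y$ of $P$ splits one of them, say $A$. By Lemma~\ref{lem:ring}(a), $F$ is exactly the set of edges of $\delta(Y)$ inside $A$. So $\delta(Y\cap A)$ consists of $F$ and possibly some of the two plain edges bounding $A$.

If $e_0\in F$, then $F=\{e_0\}$. Otherwise $F$ is one of the $F_i$. Indeed, a plain edge can be removed from a boundary in $H'$ by taking the symmetric difference of the vertex set with one side of that bridge, and this affects no other edge of $H'$.

Therefore $\delta(P)$ is the union of $k$ of the sets $\{e_0\},F_1,\dots,F_u$, and
\[
\binom nk\le N\le\binom{u+1}k+O(n^{k-2}).
\]
Since $\binom nk-\binom{n-1}k=\binom{n-1}{k-1}$ has order $n^{k-1}$, this forces $u=n-1$ for large $n$.

\medskip\noindent\emph{Step 5: the extremal graphs.}
By Steps 3 and 4, $H$ is a connected unit-cost graph with exactly one cycle. By \eqref{eq:star}, it has at most $k-2$ bridges.

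Conversely, consider any such graph. Every set of $j\ge k-1$ edges contains a cycle edge, so deleting it leaves exactly $j$ components. Hence $\lambda_k=k$, and the optimal partitions correspond bijectively to the $k$-element subsets of the $n$ edges. Thus $N=\binom nk$.
\end{proof}

\end{document}
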